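# Lonely runners: a 3/4 bound away from arithmetic progressions, and the full conjecture for spread-out speeds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a set $V$ of $n$ positive integers, put
$$\mathrm{ML}(V)=\max_{t\in\mathbb R}\ \min_{v\in V}\|vt\|,$$
where $\|\cdot\|$ is the distance to the nearest integer. The lonely runner conjecture for $n+1$ runners states that $\mathrm{ML}(V)\ge 1/(n+1)$.

### Previous results

* **Few runners.** Rosenfeld [R] proved the conjecture for eight and nine runners. Trakulthongchai [Tr] proved it for nine and ten, Sungkawichai and Trakulthongchai [ST] for up to thirteen, and Allikvere [A] for fourteen and fifteen. These proofs use computers.
* **Any number of runners, with a weaker gap.** The union bound gives $1/(2n)$. After work of Tao [Ta] and others, Bedert [B] obtained $1/(2n)+n^{-5/3-o(1)}$. The best bound I know of is $(1+c)/(2n)$ for an absolute $c>0$, due to Hu and Jing, as reported in [N].
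* **Any number of runners, with growing speeds.** Dubickas [D], using the method of Peres and Schlag [PS], proved the conjecture for large $n$ when consecutive speeds have ratio at least $1+33(\log n)/n$.

### New results

We strengthen the results of the second and third kinds.

**Theorem 1.** For every $\eta>0$ there is $C=C(\eta)$ such that every set $V$ of $n$ positive integers satisfies at least one of the following.

1. $\displaystyle \mathrm{ML}(V)\ge \frac{3/4-\eta}{n}$.
2. For some positive integer $d$, at least $n/C$ elements of $V$ lie in $\{d,2d,\dots,\lfloor Cn\rfloor d\}$.

Thus the constant $1/2$ rises to $3/4$ unless a positive proportion of $V$ is a dense subset of a dilated interval. For example, by Szemerédi's theorem, $\mathrm{ML}(V)\ge(3/4-o(1))/n$ whenever $V$ contains no arithmetic progression of some fixed length. Theorem 1 also implies a bound of the Hu–Jing form for all $V$ and large $n$ (see §5).

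For the second theorem, let $M_\infty(V)$ be the largest number of speeds in an interval $[x,2x)$. For a prime $p$, let $M_p(V)$ be the largest number of speeds with the same $p$-adic valuation. Let $M(V)$ be the minimum of $M_\infty(V)$ and all the $M_p(V)$.

**Theorem 2.** There is an absolute constant $c>0$ such that every set $V$ of $n$ positive integers satisfies
$$\mathrm{ML}(V)\ge \frac{c}{\sqrt{n\,M(V)}}.$$
In particular, for any number of runners, the lonely runner conjecture holds whenever $M(V)\le c^2n$.

So any counterexample has a fixed proportion of its speeds in one dyadic interval. For each prime $p$, it also has a fixed proportion with the same $p$-adic valuation. The Peres–Schlag method requires $M_\infty(V)\ll n/\log n$. Theorem 2 removes this logarithm, and with it the logarithm in Dubickas's theorem.

**Corollary 3.** There is an absolute constant $C$ such that the conjecture holds for $v_1<\dots<v_n$ whenever $n\ge C$ and $v_{i+1}/v_i\ge 1+C/n$ for all $i$.

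*Proof.* Take $C=2/c^2$. Since $(1+C/n)^{n/C}\ge2$, we have $M_\infty(V)\le 1+n/C\le c^2n$. ∎

**What is not proved.** I do not prove the conjecture for all sets of speeds with sixteen runners. In the second case of Theorem 1, I claim no numerical improvement on the Hu–Jing constant. No computer calculation is used.

## 2. Notation and quoted results

Let $\mu$ be Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$, let $\Gamma_v\subset\mathbb T$ be the subgroup of order $v$, and let $\nu_p$ be the $p$-adic valuation. For $0<s\le1/2$, put
$$B(v,s)=\{t:\|vt\|\le s\},\qquad U(W,s)=\bigcup_{v\in W}B(v,s).$$
The set $B(v,s)$ has measure $2s$. It consists of $v$ closed arcs of radius $s/v$, centred at the points of $\Gamma_v$. We have $\mathrm{ML}(V)\le s$ exactly when $U(V,s)=\mathbb T$.

The *height* of a pair of speeds is
$$H(u,v)=\frac{u+v}{\gcd(u,v)}.$$
Pairs are always ordered. The proofs of the two theorems use three known results.

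**(GW)** Green and Walker [GW, Theorem 1.1]. *Let $X,Y\ge1$ and $D>0$. Let $A\subset[X,2X]$ and $B\subset[Y,2Y]$ be sets of integers. The number $e$ of pairs in $A\times B$ with gcd at least $D$ satisfies*
$$e^3\ll(|A||B|)^2\,XY/D^2.$$

Their theorem is stronger, and is stated for $1\le D\le\min(X,Y)$. For $D<1$ the displayed bound is trivial. For $\min(X,Y)<D\le2\min(X,Y)$, replace $D$ by $\min(X,Y)$. For larger $D$ we have $e=0$.

**(E)** Erdős [E]. *The density of the integers having a divisor in $(y,2y]$ tends to $0$ as $y\to\infty$.*

**(KMY)** Koukoulopoulos, Maynard and Yang [KMY, Theorem 2, with $\varepsilon=1/2$]. *Let $\psi:\mathbb N\to[0,1/2]$ have finite support. Let $N(t)$ count the reduced fractions $a/q$ with $|t-a/q|<\psi(q)/q$, and put $\Psi=\int_0^1N$. Then, with an absolute implied constant,*
$$\int_0^1(N-\Psi)^2\ll\Psi+\Psi^{3/2}.$$

## 3. An overlap inequality

An efficient covering of the circle needs many pairs of arcs that barely overlap. We bound the number of such pairs. The argument is a version, for arcs of unequal lengths, of an observation of Aistleitner, Blomer and Radziwiłł [ABR]: Poisson pair correlation forces gaps of at least $3/2$ times the mean gap.

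**Proposition 4.** Let $0<\delta\le1/100$, $0<\theta\le1$ and $0\le\gamma<1$. Let $W$ be a finite set of positive integers with $\mu(U(W,\delta))\ge1-\gamma$. Then
$$2(1+\theta)\delta|W|\ \ge\ \frac32-\frac\theta2-\frac{3\gamma}\theta-\frac{4\delta}{\theta}\,\Sigma,
\qquad\text{where}\quad
\Sigma=\sum_{\substack{u,v\in W\\ H(u,v)\ge1/(2\delta)}}\frac1{H(u,v)}.$$

*Proof.* Since $2\delta|W|\ge1-\gamma$, we can choose $\tau>0$ such that the numbers $m_v=\min(2\delta/v,\tau)$ satisfy
$$\sum_{v\in W}vm_v=1-\gamma.$$
Put $\delta'=(1+\theta)\delta$ and $\Phi(s)=\mu(U(W,s))$.

**Step 1: a minimal subcover.** Fix $s\in[\delta,\delta']$. Give each arc $I$ of $B(v,s)$ the weight $m_I=m_v$, so that $m_I\le|I|$. The total weight of all the arcs is $1-\gamma$.

Retain a minimal subfamily of the arcs whose union is $U(W,s)$. No retained arc contains another, and no point lies in three retained arcs.

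A *junction* is a pair $(I,J)$ of distinct retained arcs such that the right end of $I$ lies in $J$. In that case the left end of $J$ lies in $I$, and we say that the junction uses these two ends. Each end is used at most once. Call the unused ends of retained arcs *free*.

By inclusion–exclusion,
$$2s|W|-\Phi(s)=\sum_{I\text{ discarded}}|I|+\sum_{\text{junctions}}|I\cap J|.$$
Let $F(s)$ be the sum of $m_I/2$ over the free ends, where $I$ is the arc to which the end belongs. Let
$$T(s)=\sum_{\text{junctions}}\Big(\frac{m_I+m_J}2-|I\cap J|\Big)_+ .$$
Splitting the weight of each retained arc equally between its two ends gives
$$2s|W|-\Phi(s)\ge 1-\gamma-F(s)-T(s).\tag{1}$$

**Step 2: free ends.** A free end of speed $v$ borders a gap of $U(W,s)$. As $s$ increases, it advances into that gap at rate $1/v$. The function $\Phi$ is piecewise linear, and $m_v/2\le\delta/v$. Hence $F(s)\le\delta\Phi'(s)$ for all but finitely many $s$. The mean of $\delta\Phi'$ on $[\delta,\delta']$ is at most $\gamma/\theta$.

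**Step 3: junctions.** Define
$$f_{uv}(y)=\Big(\frac{m_u+m_v}2-y\Big)_+\quad\text{for }0\le y\le\frac{2\delta'}{\max(u,v)},$$
and $f_{uv}(y)=0$ elsewhere. We claim that
$$\int f_{uv}\le\frac{1+\theta}2\,m_um_v.\tag{2}$$
Suppose $u\le v$. Either $m_u=m_v=\tau\le2\delta/v$, or $m_v=2\delta/v\le m_u$. In both cases the integral over $[0,2\delta/v]$ equals $m_um_v/2$. Since $f_{uv}$ is nonincreasing on $[0,\infty)$, (2) follows.

Fix $u,v$, and write $g=\gcd(u,v)$, $L=uv/g$ and $H=H(u,v)$. In a junction with speeds $u,v$, the centre of $J$ lies a distance $h/L$ to the right of the centre of $I$, for some integer $h\ge1$. Moreover,
$$|I\cap J|=\frac su+\frac sv-\frac hL=\frac{sH-h}L.$$
In particular $H\ge1/s\ge1/(2\delta)$.

Each element of $\Gamma_L$ is the difference of exactly $g$ pairs in $\Gamma_u\times\Gamma_v$. So these junctions contribute to $T(s)$ at most
$$g\sum_{h\in\mathbb Z}f_{uv}\Big(\frac{sH-h}L\Big).$$
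As a function of $sH$, this expression is nonnegative and $1$-periodic, with mean $uv\int f_{uv}$. Its mean over $s\in[\delta,\delta']$ is therefore at most
$$\Big(1+\frac1{\theta\delta H}\Big)\frac{1+\theta}2\,(um_u)(vm_v).$$
We have $\sum vm_v\le1$ and $vm_v\le2\delta$. Summing over $u,v$ shows that $T$ is bounded by a function whose mean is at most $\frac{1+\theta}2+\frac{4\delta}\theta\Sigma$.

Insert the bounds of Steps 2 and 3 into (1), use $\Phi(s)\ge1-\gamma$, and average over $s$. This gives
$$2\delta'|W|\ge2(1-\gamma)-\frac\gamma\theta-\frac{1+\theta}2-\frac{4\delta}\theta\Sigma,$$
which implies the proposition. ∎

**Corollary 5.** Let $0<\eta<1/4$ and $n\ge100$. Put $\delta=(3/4-\eta)/n$ and $\gamma=\eta^2/100$. If $|W|\le n$ and $\mu(U(W,\delta))\ge1-\gamma$, then at least $\gamma n^2$ pairs in $W^2$ have height at most $n/\gamma$.

*Proof.* Otherwise $\Sigma\le\gamma n+2\delta\gamma n^2\le3\gamma n$. Apply Proposition 4 with $\theta=\eta/2$. Its left side is at most $\frac32-\eta$. Its right side is at least $\frac32-\frac\eta4-\frac{15\gamma}\theta=\frac32-0.55\eta$. This is a contradiction. ∎

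## 4. Sets with many pairs of small height

**Lemma 6.** Let $A,B$ be finite sets of positive integers, and let $Y_1,Y_2>0$. The number of $(u,v)\in A\times B$ with $u/\gcd(u,v)\le Y_1$ and $v/\gcd(u,v)\le Y_2$ is
$$\ll(|A||B|)^{2/3}(Y_1Y_2)^{1/3}.$$

*Proof.* Put $A_i=A\cap[2^i,2^{i+1})$, and define $B_j$ in the same way. Apply (GW) with $D=\max(2^i/Y_1,2^j/Y_2)$. The number of such pairs in $A_i\times B_j$ is
$$\ll(|A_i||B_j|)^{2/3}(Y_1Y_2)^{1/3}\,2^{-|i-j-\log_2(Y_1/Y_2)|/3}.$$
For a fixed value of $i-j$, Cauchy–Schwarz gives
$$\sum(|A_i||B_j|)^{2/3}\le(|A||B|)^{1/6}\sum(|A_i||B_j|)^{1/2}\le(|A||B|)^{2/3}.$$
Now sum over $i-j$. ∎

The next proof concentrates the $p$-adic valuations around those of a single integer. This idea comes from Koukoulopoulos and Maynard [KM] and from [GW].

**Proposition 7.** For each $\gamma\in(0,1)$ there are $c_1,C_1>0$ with the following property. Suppose that $|W|\le n$ and that at least $\gamma n^2$ pairs in $W^2$ have height at most $n/\gamma$. Then there are a positive integer $b$ and reals $P_0,Q_0\ge1$, with $P_0Q_0\le C_1n$, such that at least $c_1n$ elements of $W$ have the form
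$$bP/Q,\qquad 1\le P\le P_0,\quad 1\le Q\le Q_0,\quad\gcd(P,Q)=1.\tag{3}$$

*Proof.* Implied constants in this proof depend only on $\gamma$. Call a pair of height at most $n/\gamma$ an *edge*. Let $e(A,B)$ be the number of edges in $A\times B$.

**Step 1: an expanding subset.** Choose a nonempty $A\subset W$ maximizing $e(A,A)/|A|^{3/2}$. The maximum is at least $\gamma\sqrt n$. Hence $|A|\ge\gamma^2n$ and $e(A,A)\ge\gamma^4n^2$.

Suppose $A'\subset A$ and $|A'|=x|A|$ with $x\le1/2$. By maximality,
$$2e(A',A\setminus A')\ge\big(1-x^{3/2}-(1-x)^{3/2}\big)e(A,A)\gg xn^2.\tag{4}$$

**Step 2: valuations.** Let $p$ be prime and $k\ge1$. If $\nu_p(u)-\nu_p(v)\ge k$, then $\gcd(u,p^kv)=p^k\gcd(u,v)$. For $A_1,A_2\subset A$, apply Lemma 6 to $A_1$ and $p^kA_2$, with $Y_1=n/(\gamma p^k)$ and $Y_2=n/\gamma$. The number of edges in $A_1\times A_2$ with $\nu_p(u)-\nu_p(v)\ge k$ is then
$$\ll(|A_1||A_2|)^{2/3}(n^2/p^k)^{1/3}.\tag{5}$$

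For $j\in\mathbb Z$, cut $A$ into $\{\nu_p\ge j\}$ and $\{\nu_p<j\}$. Let $x_{p,j}\le1/2$ be the proportion of $A$ on the smaller side. Comparing (4) with (5) for $k=1$ gives $x_{p,j}\ll1/p$.

An edge with $\nu_p(u)-\nu_p(v)=k$ crosses exactly $k$ of these cuts. So (4), together with (5) for $A_1=A_2=A$, also gives
$$\sum_jx_{p,j}\ll\sum_{k\ge1}p^{-k/3}\ll p^{-1/3}.$$
Therefore $\sum_jx_{p,j}^2\ll p^{-4/3}$.

**Step 3: a common base.** Choose a positive integer $b$ such that $\nu_p(b)$ is a median of $\nu_p$ on $A$, for every $p$. For $v\in A$, write $v/b=v^+/v^-$ in lowest terms. Put
$$G(u,v)=\gcd(u^+,v^+)\gcd(u^-,v^-).$$
For $k\ge1$, the sets $\{v:p^k\mid v^+\}$ and $\{v:p^k\mid v^-\}$ are the smaller sides of the cuts in Step 2. The mean of $\log G$ on $A^2$ is therefore
$$\sum_p\log p\sum_jx_{p,j}^2\ll1.$$
By Markov's inequality, there are $\gg n^2$ edges in $A^2$ with $G\ll1$.

In lowest terms, $u/v$ has numerator $u^+v^-/G$ and denominator $u^-v^+/G$. So there is $K\ll1$ such that $\gg n^2$ pairs in $A^2$ satisfy the symmetric relation
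$$u^+v^-\le Kn,\qquad u^-v^+\le Kn.\tag{6}$$

**Step 4: the box.** Repeatedly delete elements that have fewer than $c_1n$ remaining partners under (6). This removes at most $2c_1n^2$ pairs. If $c_1$ is small enough, a nonempty set remains.

In that set choose $u$ maximizing $T=u^+u^-$, and put $P_0=Kn/u^-$ and $Q_0=Kn/u^+$. The remaining partners of $u$ number at least $c_1n$. They have the form (3), and they satisfy $PQ\le T$. The number of positive integer pairs $(P,Q)$ obeying these bounds is at most the area of the corresponding region. Thus
$$c_1n\le\int_0^{P_0}\!\!\int_0^{Q_0}\Big(\frac T{xy}\Big)^{3/4}dy\,dx=16\sqrt{KnT}.$$
Hence $T\gg n$, and $P_0Q_0=K^2n^2/T\ll n$. ∎

When $Q_0$ is large, speeds of the form (3) cover very little of the circle.

**Lemma 8.** For all $K,\beta>0$ there is $Q_*$ with the following property. Let $W'$ be a set of integers of the form (3), where $\delta P_0Q_0\le K$ and $Q_0\ge Q_*$. Then $\mu(U(W',\delta))\le\beta$.

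*Proof.* Fix a positive integer $r$ with $2K2^{-r}\le\beta/2$. By the union bound, the speeds with $Q\le2^{-r}Q_0$ cover measure at most $\beta/2$. Discard them.

Let $\varepsilon$ be the density of the integers having a divisor in $(2^{-r}Q_0,Q_0]$. By (E), $\varepsilon\to0$ as $Q_0\to\infty$.

Every denominator $Q$ that occurs divides $b$. Write a uniformly random time as $t=(z+y)/b$, where $z\in\{0,\dots,b-1\}$ and $y\in[0,1)$ are independent and uniform. If $\|tbP/Q\|\le\delta$, then some integer $j$ satisfies
$$|yP-j|\le\delta Q_0\qquad\text{and}\qquad Q\mid zP+j.$$
The expected number of pairs $(P,j)$ with $1\le P\le P_0$ satisfying the first condition is at most $2\delta P_0Q_0\le2K$.

Fix $(P,j)$. The least common multiple of the denominators occurring with $P$ divides $b$ and is coprime to $P$. So $zP+j$ is uniform modulo this number. The probability that one of those denominators divides $zP+j$ is therefore at most $\varepsilon$.

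The remaining speeds thus cover measure at most $2K\varepsilon$. This is at most $\beta/2$ when $Q_*$ is large. ∎

## 5. Proof of Theorem 1

We may assume $\eta<1/4$. We may also assume $n\ge100$, since the second alternative is trivial when $n\le C$.

Take $\delta,\gamma$ from Corollary 5, and $c_1,C_1$ from Proposition 7. Take $Q_*$ from Lemma 8, with $K=C_1$ and $\beta=c_1\gamma$. Suppose that the first alternative fails, so that $U(V,\delta)=\mathbb T$.

Start with $W=V$. As long as $\mu(U(W,\delta))\ge1-\gamma$, Corollary 5 and Proposition 7 give a set $W'\subset W$ of the form (3), with $|W'|\ge c_1n$ and $P_0Q_0\le C_1n$. If $Q_0\ge Q_*$, remove $W'$ from $W$ and repeat.

There can be at most $1/c_1$ removals. By Lemma 8, each one lowers $\mu(U(W,\delta))$ by at most $c_1\gamma$. So the condition $\mu(U(W,\delta))\ge1-\gamma$ never fails, and the process must reach a set $W'$ with $Q_0<Q_*$.

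At least $c_1n/Q_*$ elements of this $W'$ share a denominator $Q$. They lie in $\{d,2d,\dots,\lfloor C_1n\rfloor d\}$, where $d=b/Q$ is an integer. This proves the theorem with $C=\max(100,C_1,Q_*/c_1)$. ∎

**Remark (deducing the Hu–Jing bound for large $n$).** Take $\eta=1/8$, and suppose $\delta=\mathrm{ML}(V)<5/(8n)$. Then $V\supset dE$ for some $E\subset[1,Cn]$ with $|E|\ge n/C$.

Let $\omega(a)$ count the primes $p\le z$ dividing $a$, and put $\Lambda=\sum_{p\le z}1/p$. Turán's inequality gives $\sum_{a\le Cn}(\omega(a)-\Lambda)^2\ll Cn\Lambda$. Fix $z$ large in terms of $C$, and let $n$ be large. Then every $E'\subset E$ with $|E'|\ge n/(2C)$ satisfies
$$\sum_{a\in E'}\omega(a)\ge|E'|\Lambda/4>Cn.$$
So two of the quotients $a/p$ coincide, and $E'$ contains $pw$ and $p'w$ for distinct primes $p,p'\le z$.

We can therefore extract at least $n/(4C)$ disjoint pairs of this kind. For each pair, $B(dpw,\delta)\cap B(dp'w,\delta)$ contains $B(dw,\delta/z)$. Hence $1\le2n\delta\,(1-1/(4Cz))$, which is a bound of the required form.

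## 6. Proof of Theorem 2

We follow the inductive scheme of Peres and Schlag [PS]. The new ingredient is (KMY). It makes groups of speeds nearly independent at a much smaller separation than their argument needs.

### A consequence of (KMY)

For a finite set $W$ of speeds, put $X(W)=\bigcup_{v\in W}\Gamma_v$. For $x\in X(W)$, let $w(x)$ be the least $v\in W$ with $x\in\Gamma_v$. For $s\le1/2$, the arcs with centre $x$ and radius $s/w(x)$, one for each $x\in X(W)$, have union $U(W,s)$. Let $N_{W,s}(t)$ count those of them that contain $t$. Its mean is at most $2s|W|$.

The number $w(x)$ depends only on the order $q$ of $x$, and it is a multiple of $q$. So (KMY) applies with $\psi(q)=sq/w(x)\le1/2$ for the orders that occur, and $\psi(q)=0$ otherwise. By Cauchy–Schwarz, every measurable $Z\subset\mathbb T$ satisfies
$$\int_ZN_{W,s}\le2s|W|\,\mu(Z)+O\Big((1+s|W|)^{3/4}\mu(Z)^{1/2}\Big).\tag{7}$$

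### Setup

Let $M=M(V)$ and $\delta=c/\sqrt{nM}$, where $c$ is a small absolute constant. If $M=M_\infty(V)$, which we call the *real case*, list the speeds in increasing order. Otherwise $M=M_p(V)$ for some prime $p$. In this *$p$-adic case*, list them in order of nonincreasing $\nu_p$.

Put $k=\lfloor1/(400\delta)\rfloor$ and $j=\lfloor k/M\rfloor$. Cut the list into consecutive groups $W_1,\dots,W_r$ of size $k$, the last possibly smaller. With $\rho=\sqrt{n/M}\ge1$, we have
$$r\le800c\rho+1,\qquad j\ge\frac{\rho}{800c}-1.\tag{8}$$
In particular $j\ge2$ when $c$ is small.

Suppose $u\in W_1\cup\dots\cup W_{i-2}$ and $v\in W_i$. The part of the list from $u$ to $v$ has more than $jM$ entries. Therefore
$$v\ge2^ju\quad\text{(real case)},\qquad\nu_p(v)\le\nu_p(u)-j\quad\text{($p$-adic case)}.\tag{9}$$

In the $p$-adic case put $B_v^*=B(v,\delta)$. In the real case, consider the half-open dyadic intervals whose length lies in $(\delta/(2v),\delta/v]$, and let $B_v^*$ be the union of those that meet $B(v,\delta)$. In both cases
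$$B(v,\delta)\subset B_v^*\subset B(v,2\delta).$$

Let $Z_i$ be the complement of the union of the $B_v^*$ over $v\in W_1\cup\dots\cup W_i$. Put $Z_{-1}=Z_0=\mathbb T$ and $z_i=\mu(Z_i)$. It suffices to show that $z_r>0$.

### The key estimate

We claim that for $1\le i\le r$,
$$\mu\big(Z_{i-2}\cap U(W_i,2\delta)\big)\le\tfrac18z_{i-2}+O\big(2^{-j/4}z_{i-2}^{1/2}\big).\tag{10}$$
For $i\le2$ this follows from the union bound. Let $i\ge3$, and write $Z=Z_{i-2}$, $z=z_{i-2}$ and $W=W_i$. Recall that $\delta|W|\le1/400$.

**Real case.** Put $R=2^{j-2}$. By (9), $Z$ is a union of dyadic intervals of a common length $\sigma$, where $\sigma\ge2R\delta/v$ for all $v\in W$.

Suppose first that $R\delta\ge1/8$. Then $\sigma v\ge1/4$, so each of these intervals meets at most $\sigma v+2\le9\sigma v$ arcs of $B(v,2\delta)$. Hence $\mu(Z\cap B(v,2\delta))\le36\delta z$. Summing over $v\in W$ gives (10).

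Suppose instead that $R\delta<1/8$. If an arc of radius $\ell=2\delta/w(x)$ meets $Z$, then it meets an interval of $Z$ of length at least $R\ell$. The concentric arc of radius $2R\ell$ then meets $Z$ in measure at least $R\ell$. By (7),
$$\mu(Z\cap U(W,2\delta))\le\frac2R\int_ZN_{W,4R\delta}\le16\delta|W|z+O(R^{-1/4}z^{1/2}).$$
This gives (10).

**$p$-adic case.** Put $R=p^j$, and let $e$ be the least valuation in $W_1\cup\dots\cup W_{i-2}$. Then $Z$ is invariant under translation by $\Gamma_{p^e}$. By (9), $\nu_p(Rv)\le e$ for all $v\in W$.

Suppose first that $R\delta\ge1/8$. Multiplication by $v\in W$ maps $\Gamma_{p^e}$ onto a subgroup of order at least $R$. Averaging over translations by $\Gamma_{p^e}$ gives
$$\mu(Z\cap B(v,2\delta))\le(4\delta+1/R)z\le12\delta z.$$
Summing over $v\in W$ gives (10).

Suppose instead that $R\delta<1/8$. Let $W'\subset W$, and split each cyclic group into its $p$-part and its part of order prime to $p$. A coset of $\Gamma_{p^e}$ meets $X(W')$ if and only if it meets $X(RW')$. In that case it contains a unique point $x_0$ of order prime to $p$. The two intersections are $x_0+\Gamma_{p^f}$ and $x_0+\Gamma_{p^{f+j}}$, where
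$$f=\max\{\nu_p(v):v\in W',\ x_0\in\Gamma_v\}.$$

Apply this to the sets $W'=W\cap[1,y]$ for all $y$. It follows that $N_{RW,2R\delta}$ has exactly $R$ times as many arcs of each radius centred in each coset as $N_{W,2\delta}$ has. By the invariance of $Z$ and by (7),
$$\mu(Z\cap U(W,2\delta))\le\int_ZN_{W,2\delta}=\frac1R\int_ZN_{RW,2R\delta}\le4\delta|W|z+O(R^{-1/4}z^{1/2}).$$
This completes the proof of (10).

### The induction

We show that $z_i\ge z_{i-1}/2$ for $0\le i\le r$. This is clear for $i=0$. Assume that it holds for all indices below $i$. Then $z_{i-2}\ge2^{-r}$, so the error term in (10) is $O(2^{-(j-2r)/4}z_{i-2})$.

By (8), $j-2r$ exceeds any prescribed absolute constant once $c$ is small enough. We may therefore assume that the error term is at most $z_{i-2}/8$. Since $Z_{i-1}\subset Z_{i-2}$,
$$z_i\ge z_{i-1}-\tfrac14z_{i-2}\ge\tfrac12z_{i-1}.$$
Thus $z_r>0$. Every $t\in Z_r$ satisfies $\|vt\|>\delta$ for all $v\in V$. ∎

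## References

[A] J. Allikvere, *Fourteen and fifteen lonely runners*, arXiv:2609.02604.

[ABR] C. Aistleitner, V. Blomer, M. Radziwiłł, *Triple correlation and long gaps in the spectrum of flat tori*, J. Eur. Math. Soc. 26 (2024).

[B] B. Bedert, *Riesz products and the Lonely Runner Conjecture: a wider gap of loneliness*, arXiv:2511.16636.

[D] A. Dubickas, *The lonely runner problem for many runners*, Glas. Mat. 46 (2011).

[E] P. Erdős, *Note on sequences of integers no one of which is divisible by any other*, J. London Math. Soc. 10 (1935).

[GW] B. Green, A. Walker, *Extremal problems for GCDs*, Combin. Probab. Comput. 30 (2021); arXiv:2012.02078.

[KM] D. Koukoulopoulos, J. Maynard, *On the Duffin–Schaeffer conjecture*, Ann. of Math. 192 (2020).

[KMY] D. Koukoulopoulos, J. Maynard, D. Yang, *An almost sharp quantitative version of the Duffin–Schaeffer conjecture*, arXiv:2404.14628.

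[N] *Improved bounds for non-vanishing transversals*, arXiv:2611.36835. The preprint of Hu and Jing is reference [10] there.

[PS] Y. Peres, W. Schlag, *Two Erdős problems on lacunary sequences: chromatic number and Diophantine approximation*, Bull. London Math. Soc. 42 (2010).

[R] M. Rosenfeld, *The lonely runner conjecture holds for eight runners*, arXiv:2509.14111; *The lonely runner conjecture holds for nine runners*, arXiv:2512.01912.

[ST] T. Sungkawichai, T. Trakulthongchai, *Eleven, twelve, and thirteen lonely runners*, arXiv:2604.23906.

[Ta] T. Tao, *Some remarks on the lonely runner conjecture*, Contrib. Discrete Math. 13 (2018); arXiv:1701.02048.

[Tr] T. Trakulthongchai, *Nine and ten lonely runners*, arXiv:2511.22427.
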